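\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\ii{\mathrm{i}}
\newcommand\cR{\mathcal{R}}
\newcommand\cX{\mathcal{X}}
\newcommand\cP{\mathcal{P}}
\newcommand\tJ{\widetilde{J}}
\newcommand\ta{\tilde{a}}
\newcommand\tb{\tilde{b}}
\numberwithin{equation}{section}

\title[Optimal decay estimates for limit-periodic Jacobi operators]{Optimal decay estimates for limit-periodic Jacobi operators with singular continuous spectrum on the lattice $\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

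\begin{abstract}
The discrete Laplacian on $\Z$ disperses at the rate $|t|^{-1/3}$, and no bounded Jacobi operator can disperse faster than $|t|^{-1/2}$. We show that the second exponent is the true limit, and that no absolutely continuous spectrum is needed to approach it.

More precisely, we construct limit-periodic Jacobi operators $J$, with hopping bounded away from zero, whose spectrum has Lebesgue measure zero and is purely singular continuous, and which satisfy
$$\|e^{-\ii tJ}\|_{\ell^1\to\ell^\infty}\le C_\varepsilon\langle t\rangle^{-\frac12+\varepsilon}\qquad\text{for all }t\in\R,\ \varepsilon>0 .$$
These operators are dense among all limit-periodic Jacobi operators. In particular, some of them are arbitrarily small perturbations of the free operator.

The proof splits the resolvent over the inverse branches of a polynomial and iterates this splitting with random polynomials.
\end{abstract}

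\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
Time decay estimates are a basic tool for linear and nonlinear waves on lattices. In this paper we study them for the equation $\ii\partial_tu=Ju$ on $\Z$, where $J$ is a Jacobi operator:
\begin{equation}\label{J}
(Ju)_n=a_{n-1}u_{n-1}+b_nu_n+a_nu_{n+1},\qquad 0<\inf a_n\le\sup a_n<\infty,\quad b\in\ell^\infty(\Z,\R).
\end{equation}
The free operator $J^0$, given by $a\equiv1$ and $b\equiv0$, satisfies
\begin{equation}\label{free}
\|e^{-\ii tJ^0}\|_{\ell^1\to\ell^\infty}\lesssim\langle t\rangle^{-\frac13},\qquad \langle t\rangle=(1+t^2)^{\frac12}.
\end{equation}
The exponent is sharp, because the symbol $2\cos\vartheta$ has an inflection point \cite{SK05}.

The exponent $\frac13$ has turned out to be very stable. It persists on the continuous subspace for rapidly decaying potentials \cite{PS08,CT09,EKT15}, and it holds for all periodic operators \cite{MZ22,DFY25}. Bambusi and Zhao \cite{BZ20} obtained every exponent below $\frac13$ for small analytic quasi-periodic potentials. Very recently, Black, Damanik, Fillman and Young \cite{BDFY26} obtained the same for limit-periodic Jacobi operators in the Pastur--Tkachenko class.

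Other exponents appear if one leaves the class \eqref{J}. Huang and Yao \cite{HY25} proved the slower rate $|t|^{-1/4}$ for the discrete bi-Laplacian with a decaying potential, and faster rates occur when the hopping has infinite range \cite{LSS26}. Within the class \eqref{J} there is an elementary barrier. By the exponential series, half of the mass of $e^{-\ii tJ}\delta_0$ lies in an interval $|n|\le C\langle t\rangle$. Therefore
\begin{equation}\label{barrier}
\|e^{-\ii tJ}\|_{\ell^1\to\ell^\infty}\ge c\langle t\rangle^{-\frac12}\qquad\text{for every }J.
\end{equation}

As pointed out in \cite{BDFY26}, both of the aperiodic almost periodic classes above have purely absolutely continuous spectrum. Much less is known for singular spectrum. Simon \cite{Sim96} constructed sparse potentials on $\R$ with singular continuous spectrum for which $\langle f,e^{-\ii tH}f\rangle=O(t^{-1/2}\log t)$ on a dense set of vectors $f$. This bound is not uniform in space. Leclerc \cite{Lec} proved a phase-averaged decay estimate for the Fibonacci Hamiltonian. The result closest to ours is in \cite{BDFY26}. There it is shown that a generic limit-periodic Schr\"odinger operator has singular continuous spectrum and nearly attains the rate \eqref{free} along one sequence of times. Along another sequence, however, its propagator does not decay at all.

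These works leave two questions open.
\begin{itemize}
\item[(Q1)] Can an almost periodic operator \eqref{J} with singular spectrum satisfy a power-law $\ell^1\to\ell^\infty$ estimate for all times?
\item[(Q2)] Can an operator \eqref{J} disperse faster than the free one? If so, what is the best exponent?
\end{itemize}
We answer both questions with a single construction.

\subsection{Main results}
We equip the set of Jacobi operators with the metric
$$d(J,J')=\sup_n\max\big\{|\log a_n-\log a'_n|,\ |b_n-b_n'|\big\},$$
which induces the operator norm topology.

\begin{definition}
A Jacobi operator is limit-periodic if it is a limit of periodic Jacobi operators in the metric $d$.
\end{definition}

\begin{theorem}\label{main}
There is a dense subset of the limit-periodic Jacobi operators such that every $J$ in this subset has the following properties.
\begin{itemize}
\item[(i)] The spectrum of $J$ has Lebesgue measure zero and is purely singular continuous.
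\item[(ii)] For every $\varepsilon>0$ there is $C_\varepsilon$ such that
\begin{equation}\label{decay}
\|e^{-\ii tJ}\|_{\ell^1\to\ell^\infty}\le C_\varepsilon\langle t\rangle^{-\frac12+\varepsilon},\qquad t\in\R.
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}{\rm
We add some comments on Theorem \ref{main}.
\begin{itemize}
\item[(i)] By \eqref{barrier}, the exponent $\frac12$ cannot be improved for any Jacobi operator. By density, $J^0$ and every periodic operator have arbitrarily small perturbations satisfying \eqref{decay}.
\item[(ii)] Both properties pass to the norm closure of the translates of $J$. Moreover, \eqref{decay} says that the spectral measure of $\delta_0$ has Fourier dimension one. So the spectrum is a Salem set of dimension one and measure zero.
\item[(iii)] Our operators have nonconstant hopping. We do not know whether \eqref{decay} can hold with $a\equiv1$, or whether it can hold with $\varepsilon=0$.
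\end{itemize}}
\end{remark}

\begin{corollary}\label{cor}
Let $J$ be as in Theorem \ref{main}.
\begin{itemize}
\item[(i)] If $\alpha,\beta\in[2,\infty]$ and $\frac1\alpha+\frac1{2\beta}<\frac14$, then $\|e^{-\ii tJ}u\|_{L^\alpha_t\ell^\beta}\lesssim\|u\|_{\ell^2}$.
\item[(ii)] For $\nu\ge2$, let $H$ be the nearest-neighbor operator on $\ell^2(\Z^\nu)$ which is the sum of $\nu$ copies of $J$, one in each coordinate. Then $H$ has purely absolutely continuous spectrum, and $\|e^{-\ii tH}\|_{\ell^1\to\ell^\infty}\lesssim_\varepsilon\langle t\rangle^{-\frac\nu2+\varepsilon}$.
\end{itemize}
\end{corollary}
For the free operator, the corresponding sharp results are the smaller range $\frac1\alpha+\frac1{3\beta}\le\frac16$ and the slower rate $\langle t\rangle^{-\nu/3}$; see \cite{SK05}.

\subsection{The idea of proof}
We write $K(n,m)$ for the kernel of an operator $K$, so that $\|K\|_{\ell^1\to\ell^\infty}=\sup|K(n,m)|$. The proof has three ingredients.

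\subsubsection{Splitting of the resolvent}
The analysis of Huang and Yao \cite{HY25} starts from the identity
$$(\Delta^2-z)^{-1}=\frac1{2\sqrt z}\Big((-\Delta-\sqrt z)^{-1}-(-\Delta+\sqrt z)^{-1}\Big),$$
which splits the resolvent over the inverse branches of the polynomial $z^2$. They then rewrite Stone's formula in the spectral variable of the simpler operator. This gives oscillatory integrals whose amplitudes are controlled uniformly in $n$ and $m$.

Our splitting is similar, but runs in the opposite direction. Given a polynomial $T$ with inverse branches $\phi_1,\dots,\phi_q$ and a Jacobi operator $\tJ$, we build $J=\cR\tJ$ so that
$$e^{-\ii tJ}(n,m)=\frac1q\sum_{j=1}^q\sum_{n',m'}\int e^{-\ii t\phi_j(y)}g_{j,n',m'}(y)\,d\tilde\mu_{n'm'}(y).$$
Here $\tilde\mu_{n'm'}$ are spectral measures of $\tJ$, and at most four pairs $(n',m')$ occur. Our operator is an infinite composition $\cR_1\cR_2\cdots J^0$.

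The map $\cR$ is classical. It comes from the Jacobi operators attached to Julia sets and polynomial mappings \cite{BBM82,BGH85,GV88}. We use the two-sided form due to Peherstorfer, Volberg and Yuditskii \cite{PVY06}, which involves the choice of a sign at each critical point of $T$.

\subsubsection{A contraction near the free operator}
In \cite{PVY06}, the map $\cR$ with equal signs is shown to be a contraction when the critical values of $T$ are large. With equal signs, however, each step weakens the bonds that were already weak, and the limit has $\inf a_n=0$. We instead take $T$ close to a multiple of a Chebyshev polynomial and choose a suitable disordered pattern of signs. This spreads the weakness over many bonds, and $\cR$ then contracts an arbitrarily small ball around $J^0$ into itself (Theorem \ref{contraction}).

\subsubsection{Treatment of oscillatory integrals}
Each branch $\phi_j$ reduces the frequency by a factor of about $q$. Square-root cancellation among the $q$ branches therefore corresponds to the rate $t^{-1/2}$. To produce this cancellation we randomize the coefficients of $T$ independently at each step and estimate high moments, in the spirit of Salem's construction \cite{Sal51}. Here the branches are nonlinear and are not independent. However, by Lagrange interpolation one can move any one of at most $q$ preimages while keeping the others fixed. This is enough for a Khintchine-type inequality (Lemma \ref{moment}).

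\subsection{Organization of the paper}
Section \ref{s2} defines $\cR$, proves the splitting formula and states Theorem \ref{contraction}. Section \ref{s3} contains the moment estimate. Theorem \ref{main} and Corollary \ref{cor} are proved in Section \ref{s4}, and Theorem \ref{contraction} is proved in Section \ref{s5}. Appendix \ref{app} lists the facts on periodic operators and Toda flows that are used for the density statement.

\section{Splitting of the resolvent}\label{s2}

\subsection{The renormalization map}
Let $T$ be a real polynomial of degree $q\ge2$ with positive leading coefficient and with real simple critical points $c_1>\dots>c_{q-1}$. Assume that
$$R_T:=\min_i(-1)^iT(c_i)>0.$$
On the disc $|y|<R_T$, the polynomial $T$ has $q$ univalent inverse branches $\phi_1,\dots,\phi_q$. They are real on the real axis, and their images are disjoint and contain no $c_i$.

Fix signs $\varsigma_1,\dots,\varsigma_{q-1}\in\{\pm1\}$. Let $\tJ$ be a Jacobi operator with coefficients $\ta_n,\tb_n$ and with $\|\tJ\|<R_T$. For real $y$ with $|y|>\|\tJ\|$, put
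$$m_n^+(y)=(y-\tJ|_{[n+1,\infty)})^{-1}(n+1,n+1),\qquad m_n^-(y)=(y-\tJ|_{(-\infty,n]})^{-1}(n,n),$$
and
\begin{equation}\label{r}
r_n^+(y)=\ta_n^2|m_n^+(y)|,\qquad r_n^-(y)=|m_n^-(y)|^{-1}.
\end{equation}
Let $\psi^\pm$ be the solution of $\tJ\psi=y\psi$ that decays at $\pm\infty$. Then $r_n^\pm=\ta_n|\psi^\pm_{n+1}/\psi^\pm_n|$, and these ratios have the sign of $y$. Hence
\begin{equation}\label{ric}
r_n^\pm+\ta_{n-1}^2/r_{n-1}^\pm=|y-\tb_n|.
\end{equation}
With $r_{n,i}=r_n^{\varsigma_i}(T(c_i))$, define
\begin{equation}\label{rho}
\rho_{n,i}=\frac{q\,r_{n,i}}{|T''(c_i)|},\qquad \rho'_{n,i}=\frac{q\,\ta_n^2}{r_{n,i}|T''(c_i)|}.
\end{equation}

\begin{definition}\label{defR}
Let $B_n$ be the Jacobi matrix of size $q-1$ whose spectral measure at the first site is proportional to $\sum_i\rho_{n,i}\delta_{c_i}$. We define $J=\cR\tJ$ as follows. Its restriction to the sites $qn+1,\dots,qn+q-1$ is $B_n$, the entry $b_{qn}$ is the mean of the zeros of $T$, and
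$$a_{qn}^2=\sum_i\rho_{n,i},\qquad a_{qn+q-1}^2=\sum_i\rho'_{n,i}.$$
\end{definition}

The weights \eqref{rho} are bounded above and below uniformly in $n$. So $J$ is a Jacobi operator and depends continuously on $\tJ$. If $\tJ$ has period $Q$, then $J$ has period $qQ$.

We also define $\Psi_{qn,n}(z)=1$ and, for $1\le l<q$,
\begin{equation}\label{Psi}
\Psi_{qn+l,n}(z)=a_{qn}(z-B_n)^{-1}(l,1),\qquad \Psi_{qn+l,n+1}(z)=a_{qn+q-1}(z-B_n)^{-1}(l,q-1).
\end{equation}
All other entries of $\Psi(z)$ are zero, so each row has at most two nonzero entries.

The next proposition is essentially contained in \cite{GV88,PVY06}. We prove it in the form that we need.

\begin{proposition}\label{split}
Let $J=\cR\tJ$. Then $\sigma(J)=T^{-1}(\sigma(\tJ))$, and for every continuous function $f$ on $\sigma(J)$,
\begin{equation}\label{calc}
f(J)(n,m)=\frac1q\sum_{j=1}^q\sum_{n',m'}\big[(f\,\Psi_{nn'}\Psi_{mm'})\circ\phi_j\big](\tJ)(n',m').
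\end{equation}
\end{proposition}

\begin{proof}
\underline{Step 1. The resolvent.} Let $e_{n,i}$ be the normalized eigenvectors of $B_n$. Since $\det(z-B_n)$ is a positive multiple of $T'(z)$, so is $1/(z-B_n)^{-1}(1,q-1)$. Taking residues, $e_{n,i}(1)e_{n,i}(q-1)$ is proportional to $1/T''(c_i)$. Hence $e_{n,i}(q-1)^2$ is proportional to $\rho'_{n,i}$, and therefore
\begin{equation}\label{ends}
a_{qn}^2e_{n,i}(1)^2=\rho_{n,i},\qquad a_{qn+q-1}^2e_{n,i}(q-1)^2=\rho'_{n,i}.
\end{equation}
Because $(\rho_{n,i}\rho'_{n,i})^{1/2}=q\ta_n/|T''(c_i)|$, it follows that
$$a_{qn}a_{qn+q-1}(z-B_n)^{-1}(1,q-1)=\frac{q\,\ta_n}{T'(z)}.$$
The numbers $T(c_i)-\tb_n$ and $T''(c_i)$ have opposite signs. So \eqref{ric} and a partial fraction expansion give
$$z-b_{qn}-\sum_i\frac{\rho_{n,i}+\rho'_{n-1,i}}{z-c_i}=\frac{q\,(T(z)-\tb_n)}{T'(z)}.$$
The last two identities say that the Schur complement of $z-J$ on $\ell^2(q\Z)$ is $\frac q{T'(z)}(T(z)-\tJ)$. Thus, if $T'(z)\ne0$ and $T(z)\notin\sigma(\tJ)$,
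\begin{equation}\label{res}
(z-J)^{-1}=\bigoplus_n(z-B_n)^{-1}+\frac{T'(z)}q\,\Psi(z)\,(T(z)-\tJ)^{-1}\,\Psi(z)^{\mathsf T}.
\end{equation}

\underline{Step 2. The spectrum.} The compression of \eqref{res} to $\ell^2(q\Z)$ is $\frac{T'(z)}{q}(T(z)-\tJ)^{-1}$. It is unbounded near each point of $T^{-1}(\sigma(\tJ))$, so these points lie in $\sigma(J)$. It remains to show that $c_i$ is not an eigenvalue.

The compression is holomorphic at $c_i$, so an eigenvector would vanish on $q\Z$. On the $n$-th block it would equal $s_ne_{n,i}$ for some number $s_n$. The equation at the site $qn$ and \eqref{ends} give $|s_n|^2\rho_{n,i}=|s_{n-1}|^2\rho'_{n-1,i}$. This means that $|s_n|^2\ta_n|\psi_n\psi_{n+1}|$ is independent of $n$, where $\psi=\psi^{\varsigma_i}$ at $y=T(c_i)$. Since $\psi$ decays in one direction and $s\in\ell^2$, we get $s=0$.

\underline{Step 3. The functional calculus.} Let $f$ be a polynomial and let $\|\tJ\|<R<R_T$. Integrate $f(z)(z-J)^{-1}$ over the curves $\phi_j(\{|y|=R\})$, which together enclose $\sigma(J)$. The first term of \eqref{res} is holomorphic inside these curves. The substitution $y=T(z)$ in the second term gives \eqref{calc}. The general case follows by approximation.
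\end{proof}

The amplitudes in \eqref{calc} will be removed by the following observation.

\begin{lemma}\label{amp}
Let $J$ be a Jacobi operator with $\|J\|\le\rho<R$, and let $g$ be holomorphic on $|y|<R$ with $|g|\le A$. Then
$$|g(J)(n,m)|\le\frac{A}{1-\rho/R}\,(\rho/R)^{|n-m|}.$$
\end{lemma}
\begin{proof}
The $r$-th Taylor coefficient of $g$ is at most $AR^{-r}$, and $J^r(n,m)=0$ for $r<|n-m|$.
\end{proof}

\subsection{Perturbed Chebyshev polynomials}
Let $C_q$ be the polynomial with $C_q(2\cos\vartheta)=2\cos q\vartheta$. For $\Lambda\ge100$ and $\omega\in\R^q$, set
\begin{equation}\label{Tomega}
T_\omega(z)=\Lambda C_q(z)+\sum_{r=0}^{q-1}\omega_rz^r,
\end{equation}
and let $\cR_\omega$ be the corresponding map. We also write
$$\cX_\eta=\{J:\ d(J,J^0)\le\eta\},\qquad D=\{|y|<12\},\qquad \vartheta_x=\pi x/q.$$
If $\eta\le\frac1{10}$, then $\|J\|\le\frac52$ on $\cX_\eta$.

\begin{theorem}\label{contraction}
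Let $0<\eta\le\frac1{10}$. There are constants $\Lambda,C_0$ and an integer $M\ge2$ with the following property. For every $q=Ms$ with an integer $s\ge3$, there are signs $\varsigma_1,\dots,\varsigma_{q-1}$ and a number $\zeta_q>0$ such that, for $|\omega|\le\zeta_q$:
\begin{itemize}
\item[(i)] $\cR_\omega$ maps $\cX_\eta$ into itself with Lipschitz constant at most $\frac12$.
\item[(ii)] $\phi_j([-3,3])\subset[-2,2]$, and on $D$ we have
$$|\phi_j|\le2+\frac1q,\qquad \frac{\sin\vartheta_{j-1/2}}{C_0\,q}\le|\phi_j'|\le\frac1{6q}.$$
\item[(iii)] $|\Psi_{nn'}\circ\phi_j|\le C_0\log q$ on $D$, for all $\tJ\in\cX_\eta$ and all $n,n',j$.
\item[(iv)] The functions $\phi_j(y)$ and $\Psi_{nn'}(\phi_j(y))$ are smooth in $\omega$. Each of their $\omega$-derivatives is bounded uniformly in $y\in D$, $\tJ\in\cX_\eta$ and $n,n'$.
\end{itemize}
\end{theorem}

The proof is given in Section \ref{s5}. Note that $C_0$ does not depend on $q$, while $\zeta_q$ and the bounds in (iv) may depend on $q$.

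\section{Estimates of the oscillatory integrals}\label{s3}

Fix $\eta$, $q$ and the data of Theorem \ref{contraction}. Let $\omega$ be a random vector with a fixed smooth density supported in $|\omega|<\zeta_q$. Let $\tJ$ be a random element of $\cX_\eta$ which is independent of $\omega$, and put $J=\cR_\omega\tJ$.

Let $\cP$ be the class of univalent functions $\Phi$ on $D$ that are real on the real axis, and put $\lambda(\Phi)=|\Phi'(0)|$. By Koebe's distortion theorem and Cauchy's estimates,
\begin{equation}\label{koebe}
\tfrac13\lambda(\Phi)\le|\Phi'(y)|\le3\lambda(\Phi),\qquad |\Phi^{(r)}(y)|\le C_r\lambda(\Phi)\quad(r\ge1),\qquad |y|\le3.
\end{equation}
By Theorem \ref{contraction}(ii), $\Phi\circ\phi_j\in\cP$ and
\begin{equation}\label{lam}
\frac{\sin\vartheta_{j-1/2}}{3C_0\,q}\,\lambda(\Phi)\le\lambda(\Phi\circ\phi_j)\le\frac12\lambda(\Phi).
\end{equation}
For a deterministic phase $\Phi$ and an integer $p\ge1$, define
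$$N_p(J,\Phi)=\sup_{n,m}\big(\E|e^{\ii\Phi(J)}(n,m)|^{2p}\big)^{\frac1{2p}}\le1,\qquad N_{p,j}=\sup_{|\omega|\le\zeta_q}N_p(\tJ,\Phi\circ\phi_j).$$

\begin{lemma}\label{moment}
There is a constant $C_1$, depending only on $\eta$, such that the following hold.
\begin{itemize}
\item[(i)] If $\Phi$ is holomorphic on $|y|<2+\frac2q$ and real on the real axis, then
$$N_p(J,\Phi)\le\frac{C_1\log^2q}q\sum_jN_{p,j}.$$
\item[(ii)] If $\Phi\in\cP$ and $2p\le q$, then
$$N_p(J,\Phi)\le\frac{2pC_1\log^2q}q\Big(\sum_jN_{p,j}^2\Big)^{\frac12}+C(q)\lambda(\Phi)^{-\frac12},$$
where $C(q)$ does not depend on $\Phi$ or on the law of $\tJ$.
\end{itemize}
\end{lemma}

\begin{proof}
\underline{(i)} Fix $n,m$. By \eqref{calc}, $e^{\ii\Phi(J)}(n,m)=\sum_jX_j$, where
\begin{equation}\label{Xj}
X_j=\frac1q\sum_{n',m'}\int e^{\ii\Phi(\phi_j(y))}g_{j,n',m'}(y)\,d\tilde\mu_{n'm'}(y),\qquad g_{j,n',m'}=(\Psi_{nn'}\Psi_{mm'})\circ\phi_j.
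\end{equation}
The spectral measures $\tilde\mu_{n'm'}$ of $\tJ$ are supported in $[-3,3]$ and have total variation at most one.

The amplitudes depend on $\tJ$, but they obey the deterministic bound $(C_0\log q)^2$ on $D$. By Lemma \ref{amp} with $\rho=3$ and $R=12$, the integral in \eqref{Xj} is therefore at most
$$2(C_0\log q)^2\sum_{m''}4^{-|m''-m'|}\,\big|e^{\ii\Phi\circ\phi_j(\tJ)}(n',m'')\big|.$$
Conditioning on $\omega$ and using Minkowski's inequality, we obtain
\begin{equation}\label{xi}
\xi_j:=(\E|X_j|^{2p})^{\frac1{2p}}\le\frac{C_1\log^2q}q\,N_{p,j}.
\end{equation}
This proves (i).

\underline{(ii)} Expand $\E|\sum_jX_j|^{2p}$ as a sum over tuples $(j_1,\dots,j_{2p})$.

First consider the tuples in which every index occurs at least twice. By H\"older's inequality, such a tuple contributes at most $\prod_a\xi_{j_a}$. There are at most $(2p)^{2p}$ partitions of $\{1,\dots,2p\}$, and $\sum_j\xi_j^r\le(\sum_j\xi_j^2)^{r/2}$ for $r\ge2$. So these tuples contribute at most $(2p)^{2p}(\sum_j\xi_j^2)^p$ in total.

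Now consider a tuple in which some index, say $j_1$, occurs exactly once. Condition on $\tJ$, insert \eqref{Xj}, and fix the integration variables $y_1,\dots,y_{2p}\in[-3,3]$. What remains is an integral
$$\int e^{\ii\Theta(\omega)}G(\omega)\,d\omega,\qquad \Theta=\sum_{a=1}^{2p}\pm\Phi(z_a),\qquad z_a=\phi_{j_a}(y_a)\in[-2,2].$$
By Theorem \ref{contraction}(iv), $G$ is smooth and compactly supported, with derivatives bounded in terms of $q$. By \eqref{koebe}, the derivatives of $\Theta$ of each positive order are bounded by $\lambda(\Phi)$ times such a constant.

We claim that $|\nabla\Theta|\ge c(q)\lambda(\Phi)$. A direction in the $\omega$-space is a polynomial $v$ of degree less than $q$. Differentiating $T_\omega(z_a)=y_a$ gives $\partial_vz_a=-v(z_a)/T_\omega'(z_a)$. At a given point $\omega$, choose
$$v(z)=\prod_{a=2}^{2p}(z-z_a),$$
which is allowed because $2p-1<q$. Then
$$|\partial_v\Theta|=|\Phi'(z_1)\,v(z_1)/T_\omega'(z_1)|.$$
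The coefficients of $v$ are bounded in terms of $q$. The sets $\phi_j([-3,3])$ are disjoint, and by compactness they are separated uniformly in $\omega$. Since $j_a\ne j_1$ for $a\ge2$, we have $|v(z_1)|\ge c(q)$. The claim now follows from \eqref{koebe}.

Integrating by parts $p$ times \cite[Theorem 7.7.1]{Hor90}, we bound the integral by $C(q)\lambda(\Phi)^{-p}$. We sum over the at most $q^{2p}$ tuples, take the $2p$-th root and use \eqref{xi}. This gives (ii).
\end{proof}

\section{Proof of main Theorem \ref{main}}\label{s4}

We first work near the free operator. The function $\phi$ in the next theorem is needed later for the density statement.

\begin{theorem}\label{local}
Let $0<\eta\le\frac1{10}$ and $\delta>0$. There is a random limit-periodic operator $J_1\in\cX_\eta$, with $\|J_1\|\le2$ and $|\sigma(J_1)|=0$, which has the following property. If $\phi$ is univalent on $|y|<2+\delta$ and real on the real axis, then almost surely
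$$\sup_{t\in\R}\ \langle t\rangle^{\frac12-\varepsilon}\,\|e^{-\ii t\phi(J_1)}\|_{\ell^1\to\ell^\infty}<\infty\qquad\text{for every }\varepsilon>0.$$
\end{theorem}

The proof occupies the next three subsections.

\subsection{The construction}
Take $\Lambda,M,C_0$ from Theorem \ref{contraction}. Let $s_0$ be a large integer, depending on $\eta$ and $\delta$, with $Ms_0\ge4/\delta$. For $s\ge s_0$ put
$$\varepsilon_s=(\log s)^{-\frac12},\qquad p_s=\lceil\log^2s\rceil.$$
Let $1=K_{s_0}<K_{s_0+1}<\cdots$ be integers, to be fixed in \eqref{Ks} below, and set
$$q_k=Ms\qquad\text{for }K_s\le k<K_{s+1}.$$
Let $\omega^{(k)}\in\R^{q_k}$ be independent random vectors as in Section \ref{s3}, and let $\cR_k$ be the corresponding maps.

By Theorem \ref{contraction}(i), the limits
$$J_k=\lim_{K\to\infty}\cR_k\cR_{k+1}\cdots\cR_KJ^0\in\cX_\eta$$
exist and satisfy $J_k=\cR_kJ_{k+1}$. The operator $J_{k+1}$ is independent of $\omega^{(k)}$. Moreover,
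\begin{equation}\label{approx}
d(J_1,\ \cR_1\cdots\cR_KJ^0)\le2^{-K},
\end{equation}
and $\cR_1\cdots\cR_KJ^0$ has period $q_1\cdots q_K$. So $J_1$ is limit-periodic.

By Proposition \ref{split} and Theorem \ref{contraction}(ii), the operators $J_k$ and their periodic approximants have norm at most $2$. The same results give $|\sigma(J_k)|\le\frac16|\sigma(J_{k+1})|$. Iterating, $|\sigma(J_1)|=0$.

\subsection{The moments of the kernel}
Let $N$ be a large integer, and define $s>s_0$ by $K_{s+1}\le3N<K_{s+2}$. Write $p=p_s$ and $\gamma=\frac12-\varepsilon_s$. Let
$$A_s=2\max\{1,\ C(Ms),\ C(M(s+1))\},$$
with $C(q)$ from Lemma \ref{moment}(ii). We claim that, for $K_s\le k\le3N$,
\begin{equation}\label{claim}
N_p(J_k,\Phi)\le A_s\lambda(\Phi)^{-\gamma}\qquad\text{whenever }\Phi\in\cP\text{ and }\lambda(\Phi)\le2^{3N-k}.
\end{equation}

This is trivial if $\lambda(\Phi)\le1$, and hence for $k=3N$. Suppose that it holds for $k+1$, and let $\lambda=\lambda(\Phi)\ge1$. The degree $q=q_k$ is $Ms$ or $M(s+1)$, so $2p\le q$ if $s_0$ is large. By \eqref{lam}, the induction hypothesis applies to each $\Phi\circ\phi_j$. It gives
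$$\frac1{q^2}\sum_jN_{p,j}^2\le\frac{CA_s^2\lambda^{-2\gamma}}{q^2}\sum_j\Big(\frac q{\sin\vartheta_{j-1/2}}\Big)^{1-2\varepsilon_s}\le CA_s^2\lambda^{-2\gamma}q^{-2\varepsilon_s}\log q,$$
where $C$ depends only on $\eta$. Lemma \ref{moment}(ii) now yields
$$N_p(J_k,\Phi)\le Cp_s\,q^{-\varepsilon_s}(\log q)^{\frac52}A_s\lambda^{-\gamma}+\tfrac12A_s\lambda^{-\frac12}.$$
Since $q^{-\varepsilon_s}\le e^{-\sqrt{\log s}}$, the factor in front of $A_s\lambda^{-\gamma}$ is at most $\frac12$ if $s_0$ is large. This proves \eqref{claim}.

For $2\le k<K_s$ we use Lemma \ref{moment}(i) and \eqref{lam} instead. Each such step multiplies the constant in \eqref{claim} by a factor that depends only on $q_k$ and $\eta$. Hence \eqref{claim} holds for $k=2$ with a constant $A_s'$ in place of $A_s$. This constant is determined by $s$ and $K_{s_0},\dots,K_s$. We may therefore choose the integers $K_s$ recursively so that
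\begin{equation}\label{Ks}
A_s'\le2^{\varepsilon_sK_{s+1}/3}.
\end{equation}
In particular, $A_s'\le2^{\varepsilon_sN}$.

Finally, let $2^N\le t\le2^{N+1}$, and let $\phi_j$ be a branch of the first polynomial. Since $q_1\ge4/\delta$, the function $-t\,\phi\circ\phi_j$ belongs to $\cP$. Its value of $\lambda$ is comparable to $t$, with constants depending only on $\phi$, $q_1$ and $\eta$. For large $N$, one more application of Lemma \ref{moment}(i) gives
\begin{equation}\label{mom}
N_{p_s}(J_1,-t\phi)\le C_\phi\,2^{-N(\frac12-2\varepsilon_s)}.
\end{equation}

\subsection{Uniformity in time and space}
Write $K(t,n,m)=e^{-\ii t\phi(J_1)}(n,m)$, with $2^N\le t\le2^{N+1}$. Three deterministic facts reduce the supremum to a finite set.
\begin{itemize}
\item[(a)] By Lemma \ref{amp} with $\rho=2$ and $R=2+\delta/2$, we have $|K(t,n,m)|\le2^{-N}$ for $|n-m|\ge C_\phi2^N$.
\item[(b)] We have $|\partial_tK|\le C_\phi$.
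\item[(c)] Let $Q=q_1\cdots q_{3N}\le(M(s+1))^{3N}$. By the power series of $\phi$, the map $J\mapsto\phi(J)$ is Lipschitz on $\{\|J\|\le2\}$. So \eqref{approx} and Duhamel's formula give
$$|K(t,n+lQ,m+lQ)-K(t,n,m)|\le C_\phi2^{-2N},\qquad l\in\Z.$$
\end{itemize}
Up to an error $C_\phi2^{-N}$, it is therefore enough to consider
$$t\in2^{-N}\Z,\qquad 0\le n<Q,\qquad |n-m|<C_\phi2^N.$$
There are at most $C_\phi(2M(s+1))^{3N}$ such triples.

By \eqref{mom} and Markov's inequality, for each triple the probability that
$$|K(t,n,m)|>C_\phi2^{-N(\frac12-3\varepsilon_s)}$$
is at most $2^{-2p_s\varepsilon_sN}$. If $s_0$ is large, then
$$2p_s\varepsilon_s\ge2(\log s)^{\frac32}\ge1+3\log_2(2M(s+1)).$$
So the probability that this happens for some triple is $O(2^{-N})$.

By the Borel--Cantelli lemma, almost surely
$$\sup_{n,m}|K(t,n,m)|\le C\,2^{-N(\frac12-3\varepsilon_s)},\qquad 2^N\le t\le2^{N+1},$$
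for all large $N$. Since $\varepsilon_s\to0$ as $N\to\infty$, and negative times follow by complex conjugation, Theorem \ref{local} is proved. \qed

\subsection{Density}
\begin{proof}[Proof of Theorem \ref{main}]
By (A1) in Appendix \ref{app}, it suffices to approximate a periodic operator $J^\sharp$ of period $q\ge2$ with all gaps open. Let $T$ be its discriminant. Then $R_T=2+\delta$ for some $\delta>0$. Let $\cR$ be the map of Definition \ref{defR} for this $T$ and any choice of signs.

The operator $\cR J^0$ has period $q$, and its spectrum is $T^{-1}([-2,2])=\sigma(J^\sharp)$. By (A3), there is a Toda map $\mathcal T$ with $\mathcal T(\cR J^0)=J^\sharp$.

Let $J_1$ be given by Theorem \ref{local}. Choose a realization for which its conclusion holds for all $q$ inverse branches $\phi_j$ of $T$, and put
$$J=\mathcal T(\cR J_1).$$
The maps $\mathcal T$ and $\cR$ are continuous and send periodic operators to periodic operators. So $J$ is limit-periodic, and it is as close to $J^\sharp$ as we wish if $\eta$ is small.

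The amplitudes $\Psi_{nn'}\circ\phi_j$ are uniformly bounded on $|y|<2+\delta/2$. By \eqref{calc} and Lemma \ref{amp},
$$\|e^{-\ii t\cR J_1}\|_{\ell^1\to\ell^\infty}\le C\sum_j\|e^{-\ii t\phi_j(J_1)}\|_{\ell^1\to\ell^\infty}\le C_\varepsilon\langle t\rangle^{-\frac12+\varepsilon}.$$
By (A2), $J=U(\cR J_1)U^{-1}$ with a unitary $U$ such that $U^{\pm1}$ are bounded on $\ell^1$ and $\ell^\infty$. Hence $J$ satisfies \eqref{decay}.

Finally, $\sigma(J)=T^{-1}(\sigma(J_1))$ has measure zero, so $J$ has no absolutely continuous spectrum. By \eqref{decay}, the Fourier transform of the spectral measure of each $\delta_n$ tends to zero. These measures therefore have no atoms, and the spectrum is purely singular continuous.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In (i), the case $\alpha=\infty$ is trivial. Otherwise $\sigma=\frac1\alpha(\frac12-\frac1\beta)^{-1}$ lies in $(0,\frac12)$. So $e^{-\ii tJ}$ decays like $|t|^{-\sigma}$, and \cite[Theorem 1.2]{KT98} applies.

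In (ii), the kernel of $e^{-\ii tH}$ is a product of $\nu$ kernels of $e^{-\ii tJ}$, which gives the decay. The Fourier transforms of the spectral measures of the vectors $\delta_n$ are then square integrable, so these measures are absolutely continuous.
\end{proof}

\section{Proof of Theorem \ref{contraction}}\label{s5}

\subsection{The choice of signs}
For an integer $L\ge2$, identify $i\in\Z_{2L}$ with the point $z_i=e^{\ii\pi i/L}$. Given a positive even weight $w$ on $\Z_{2L}$, put
$$\langle f,g\rangle_w=\frac1{2L}\sum_if(z_i)\overline{g(z_i)}\,w_i.$$
We omit the subscript when $w=1$. The monic orthogonal polynomials $P_0,\dots,P_{2L-1}$ have real coefficients. On the unit circle they satisfy the Szeg\H{o} recurrence \cite{Sim05}
\begin{equation}\label{szego}
P_{n+1}=zP_n-\alpha_nz^n\overline{P_n},\qquad \alpha_n=\frac{\langle zP_n,1\rangle_w}{\|P_n\|_w^2}\in(-1,1),\qquad 0\le n\le2L-2.
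\end{equation}
In particular, $|P_n|\le2^n$ there.

\begin{lemma}\label{signs}
Let $U\ge1$ and $\epsilon>0$. There are $M\ge2$ and an even function $\varsigma:\Z_{2M}\to\{\pm1\}$ with $|\langle\varsigma,1\rangle|\le\epsilon$ such that the following holds. For all $|u|\le U$, the coefficients of the weight $e^{-u\varsigma}$ satisfy $|\alpha_n|\le\epsilon$ for $0\le n\le2M-2$.
\end{lemma}

\begin{proof}
Up to a constant factor, the weight is $w=1-\tau\varsigma$, where $|\tau|=|\tanh u|\le\tanh U<1$. Let $\Pi$ be the unweighted orthogonal projection onto the span of $1,\dots,z^{n-1}$. The relation $\Pi(wP_n)=0$ gives the Neumann series
$$P_n=\sum_{r\ge0}\tau^r(\Pi\varsigma)^rz^n;$$
such expansions are used, for example, in \cite{DR17}. For $n\le2M-2$ we have $\langle P_n,z^{-1}\rangle=0$, because $z^{-1}=z^{2M-1}$. Also $\|P_n\|_w^2\ge1-|\tau|$. Therefore
$$|\alpha_n|\le\frac1{1-|\tau|}\sum_{r\ge0}|\tau|^{r+1}|Y_{n,r}|,\qquad Y_{n,r}=\langle\varsigma(\Pi\varsigma)^rz^n,z^{-1}\rangle.$$
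Since $|Y_{n,r}|\le1$, the tail of this series is small uniformly in $M$.

Choose $\varsigma_0,\dots,\varsigma_M$ independently and uniformly in $\{\pm1\}$, and put $\varsigma_{-i}=\varsigma_i$. The mean of $\varsigma$ tends to zero in probability as $M\to\infty$. It thus suffices to show that, for each fixed $r$, $\max_n|Y_{n,r}|\to0$ in probability.

The operator $\Pi$ is convolution on $\Z_{2M}$ with a Dirichlet kernel $h$, and $\sum_i|h(i)|\le\Gamma:=C\log M$. We have
$$Y_{n,r}=\frac1{2M}\sum_{i_0,\dots,i_r}\varsigma_{i_0}\cdots\varsigma_{i_r}\ z_{i_0}\,h(i_0-i_1)\cdots h(i_{r-1}-i_r)\,z_{i_r}^n.$$
Suppose for a moment that all $2M$ signs were independent. Shifting every index by one would then multiply the expectation by $e^{\ii\pi(n+1)/M}\ne1$, so the expectation would vanish.

For even signs, the expectation of $\varsigma_{i_0}\cdots\varsigma_{i_r}$ is the same as for independent signs, unless $i_a=-i_b$ for some $a<b$. For fixed $a<b$, we have $\sum_i|h|^{*(b-a)}(2i)\le2\Gamma^{b-a}$. So the terms with $i_a=-i_b$ have absolute sum at most $\Gamma^r/M$. Hence
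$$|\E Y_{n,r}|\le(r+1)^2\,\Gamma^r/M.$$

Changing one of the independent signs changes $Y_{n,r}$ by at most $2(r+1)\Gamma^r/M$. By the bounded differences inequality \cite{McD89},
$$\mathbb P\big(|Y_{n,r}-\E Y_{n,r}|>M^{-\frac14}\big)\le4\exp\Big(-\frac{cM^{1/2}}{(r+1)^2\,\Gamma^{2r}}\Big).$$
A union bound over $n$ completes the proof.
\end{proof}

\subsection{Two lemmas on finite Jacobi matrices}
Let $q=Ms$, and let $w$ be a positive, even and $2M$-periodic weight on $\Z_{2q}$. Let $B(w)$ be the Jacobi matrix of size $q-1$ whose spectral measure at the first site is proportional to
$$\sum_{i=1}^{q-1}w_i\sin^2\vartheta_i\ \delta_{2\cos\vartheta_i}.$$

\begin{lemma}\label{block}
Assume that $e^{-U}\le w\le e^U$.
\begin{itemize}
\item[(i)] The normalized eigenvectors of $B(w)$ satisfy $|e_i(l)|\le C(U,M)\,q^{-1/2}$.
\item[(ii)] Suppose that $w$, regarded as a weight on $\Z_{2M}$, has $|\alpha_n|\le\epsilon$ for $0\le n\le2M-2$. Then the entries of $B(w)$ satisfy $|a_l^2-1|+|b_l|\le C(U)\epsilon$.
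\end{itemize}
\end{lemma}

\begin{proof}
Let $P_n$ and $P_n^{(M)}$ be the monic orthogonal polynomials of $w$ on $\Z_{2q}$ and on $\Z_{2M}$, respectively. The weight is a function of $z^s$. Hence we have the standard sieving relation
$$P_{ns+l}(z)=z^lP^{(M)}_n(z^s),\qquad 0\le l<s.$$
Therefore $|P_n|\le4^M$ on the circle. Under the assumption of (ii), \eqref{szego} also gives $\|P_{n+1}-zP_n\|_w\le e^{U/2}\epsilon$ for $n\le2q-2$.

Put $F_0=1$ and $F_l=z^{1-l}P_{2l-1}$ for $1\le l\le q$, and let $\chi_l=\operatorname{Im}F_l$. With $z=e^{\ii\vartheta}$, the function $\chi_l$ equals $\sin l\vartheta$ plus a combination of the functions $\sin l'\vartheta$ with $l'<l$. It is also $w$-orthogonal to these functions. In particular, $\chi_0=\chi_q=0$ on the grid.

For $1\le l<q$, it follows that $\chi_l/\sin\vartheta$ is the monic orthogonal polynomial of degree $l-1$ in $2\cos\vartheta$ for the spectral measure of $B(w)$. Thus
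$$2\cos\vartheta\,\chi_l=\chi_{l+1}+b_l\chi_l+a_{l-1}^2\chi_{l-1},\qquad e_i(l)^2=\frac{w_i\,\chi_l(z_i)^2}{q\,\|\chi_l\|_w^2},\qquad \|\chi_l\|_w^2\ge\tfrac12e^{-U}.$$
Since $|\chi_l|\le4^M$, this proves (i).

For (ii), note that $\|F_{l+1}-zF_l\|_w\le2e^{U/2}\epsilon$ for $0\le l<q$. Taking imaginary parts in $(z+z^{-1})F_l-F_{l+1}-F_{l-1}$, we obtain
$$\|b_l\chi_l+(a_{l-1}^2-1)\chi_{l-1}\|_w\le4e^{U/2}\epsilon.$$
The two terms are orthogonal, and (ii) follows.
\end{proof}

\begin{lemma}\label{flow}
Let $B(x)$ be the finite Jacobi matrix with spectral measure proportional to $\sum_i\rho_ie^{x\sigma_i}\delta_{c_i}$, where $\rho_i>0$, $|c_i|\le2$ and $|\sigma_i|\le1$. Then the first two $x$-derivatives of $\log a_l$ and $b_l$ are bounded by an absolute constant.
\end{lemma}

\begin{proof}
Let $F$ be the function of $B$ with eigenvalues $\sigma_i$, so that $\|F\|\le1$. Let $A=\frac12(F_+-F_-)$, where $F_\pm$ are the strictly upper and lower triangular parts of $F$. The matrix $B(x)$ solves the Toda equation $B'=[A,B]$ (see \cite[Chapter 6]{Sim11}). Hence $F'=[A,F]$ and
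$$(\log a_l)'=\tfrac12\big(F(l+1,l+1)-F(l,l)\big),\qquad b_l'=a_lF(l,l+1)-a_{l-1}F(l-1,l).$$
The rows of $2A$ and $F$ have $\ell^2$ norm at most one, so the entries of $F'$ are bounded by one. Since $a_l\le2$, the lemma follows.
\end{proof}

\subsection{Completion of the proof}
In Steps 1--3 we take $\omega=0$. The letter $C$ denotes absolute constants.

\underline{Step 1. The weights.} For $T=\Lambda C_q$ we have
$$c_i=2\cos\vartheta_i,\qquad T(c_i)=2\Lambda(-1)^i,\qquad |T''(c_i)|=\frac{\Lambda q^2}{2\sin^2\vartheta_i},$$
and $b_{qn}=0$. Let $U=\log(2\Lambda)+2$. Take $M$ and $\varsigma$ from Lemma \ref{signs}, with $\epsilon$ so small that $\epsilon\le1/\Lambda$ and $C(U)\epsilon\le1/\Lambda$ in Lemma \ref{block}(ii). Extend $\varsigma$ periodically, and use $\varsigma_1,\dots,\varsigma_{q-1}$ as the signs.

For $\tJ\in\cX_\eta$, put
$$u_n=\log\frac{2\Lambda}{\ta_n},\qquad \kappa_{n,i}=\varsigma_i\log\big|y\,m_n^{\varsigma_i}(y)\big|\quad\text{at }y=2\Lambda(-1)^i.$$
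By the Neumann series for $m^\pm_n$, we have $|\kappa_{n,i}|\le C/\Lambda$, and $\kappa_{n,i}$ is a $C/\Lambda$-Lipschitz function of $\tJ$. From \eqref{r} and \eqref{rho},
\begin{equation}\label{weights}
\rho_{n,i}=\frac{4\sin^2\vartheta_i}q\,e^{-u_n}\,e^{-\varsigma_iu_n+\kappa_{n,i}},\qquad \rho'_{n,i}=\frac{4\sin^2\vartheta_i}q\,e^{-u_n}\,e^{\varsigma_iu_n-\kappa_{n,i}}.
\end{equation}
Thus $B_n=B(w)$ with $w_i=e^{-\varsigma_iu_n+\kappa_{n,i}}$. This weight depends only on $\varsigma_i$ and the parity of $i$, so it is even and $2M$-periodic. It lies in $[e^{-U},e^U]$ if $\Lambda$ is large.

\underline{Step 2. Assertion (i).} Let $G(u,\kappa)$ be any of the quantities $\log a$ or $b$ belonging to the block $B_n$, or the logarithm of one of the two adjacent bonds $a_{qn}$ and $a_{qn+q-1}$. We regard it as a function of $u=u_n$ and $\kappa=(\kappa_{n,i})_i$. Then $G$ is $C$-Lipschitz in $\kappa$ for the supremum norm, and $|\partial_u^2G|\le C$. For the block this is Lemma \ref{flow}, and for the two bonds it follows directly from \eqref{weights}.

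Let $I=[\log2\Lambda-1,\ \log2\Lambda+1]$. We claim that $|G(u,0)|\le C/\Lambda$ for $u\in I$. For the block, this follows from Lemmas \ref{signs} and \ref{block}(ii). For the two bonds, put
$$\bar\varsigma=\sum_{i=1}^{q-1}\frac{2\sin^2\vartheta_i}q\,\varsigma_i=\frac1{2q}\sum_{i\in\Z_{2q}}(1-\cos2\vartheta_i)\,\varsigma_i.$$
Since $\varsigma$ is a function of $z^s$ with $s\ge3$, the cosine term vanishes, and so $|\bar\varsigma|\le\epsilon$. At $\kappa=0$, the squares of the two bonds are
$$1+e^{-2u}\mp\bar\varsigma\,(1-e^{-2u})=1+O(1/\Lambda).$$
This proves the claim.

It follows that $|G(u,\kappa)|\le C/\Lambda$ for $u\in I$ and $\|\kappa\|_\infty\le C/\Lambda$. Interpolating with the bound on $\partial_u^2G$, we get $|\partial_uG|\le C\Lambda^{-1/2}$ on the same set. Now $u_n\in I$, and $u_n$ is a $1$-Lipschitz function of $\tJ$. Therefore
$$d(\cR_0\tJ,J^0)\le\frac C\Lambda,\qquad d(\cR_0\tJ,\cR_0\tJ')\le C\Lambda^{-\frac12}\,d(\tJ,\tJ')\qquad\text{on }\cX_\eta.$$
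We fix $\Lambda$ so large that these bounds are at most $\eta/2$ and $\frac14d(\tJ,\tJ')$, respectively.

\underline{Step 3. Assertions (ii) and (iii).} The inverse branches are
$$\phi_j(y)=2\cos\vartheta,\qquad \vartheta=\vartheta_{j-1/2}+\frac{(-1)^j}q\arcsin\frac y{2\Lambda}.$$
For $y\in\overline D$ we have $|\vartheta-\vartheta_{j-1/2}|\le\frac1{10q}$. Hence $\phi_j([-3,3])\subset(-2,2)$ and $|\phi_j|\le2+\frac1{2q}$. Moreover, $|\phi_j'|$ is comparable to $\sin\vartheta_{j-1/2}/(q\Lambda)$ with absolute constants. If $\Lambda$ is large, this gives (ii) with strict inequalities.

Next, by the concavity of the sine on $[0,\pi]$,
$$|\phi_j(y)-c_i|=4\Big|\sin\frac{\vartheta+\vartheta_i}2\,\sin\frac{\vartheta-\vartheta_i}2\Big|\ge\frac{|j-\frac12-i|}{Cq}\,\sin\vartheta_i.$$
By \eqref{weights}, $\rho_{n,i}+\rho'_{n,i}\le Cq^{-1}\sin^2\vartheta_i$. We expand \eqref{Psi} in eigenvectors and use \eqref{ends} and Lemma \ref{block}(i). This gives
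$$|\Psi_{nn'}(\phi_j(y))|\le1+\frac{C(U,M)}q\sum_i\frac{\sin\vartheta_i}{|\phi_j(y)-c_i|}\le C'(U,M)\log q,$$
which is (iii). The constant does not depend on $s$.

\underline{Step 4. Small $\omega$.} Fix $q$. The critical points, the critical values and the branches of $T_\omega$ are smooth in $\omega$ near $0$. The functions $r_n^\pm(y)$ are smooth in $(y,\tJ)$ for $|y|\ge\Lambda$. Their derivatives are bounded uniformly in $n$, in $\tJ\in\cX_\eta$ and locally in $y$.

A finite Jacobi matrix depends smoothly on its eigenvalues and weights, and here these range over a compact set. This proves (iv). It also shows that $\cR_\omega$ and its differential converge to those of $\cR_0$ as $\omega\to0$, uniformly on $\cX_\eta$. The set $\cX_\eta$ is convex in the coordinates $(\log a,b)$, so the Lipschitz constants converge as well.

All the bounds of Steps 2 and 3 hold with room to spare. They therefore persist for $|\omega|\le\zeta_q$ if $\zeta_q$ is small and $C_0$ is doubled. \qed

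\appendix
\section{Periodic operators and Toda flows}\label{app}

The following classical facts are used only in the last subsection of Section \ref{s4}. We refer to \cite[Chapters 7, 12 and 13]{Tes00}, \cite[Chapters 5 and 6]{Sim11} and \cite{vM76}.

\begin{itemize}
\item[(A1)] A Jacobi operator of period $q$ has a discriminant $T$, which is a real polynomial of degree $q$ with positive leading coefficient. The spectrum is $T^{-1}([-2,2])$, and it determines $T$ when $q$ is given. All $q-1$ gaps are open if and only if $(-1)^iT(c_i)>2$ at each critical point. The operators with all gaps open are dense among those of period $q$.

\item[(A2)] For a real polynomial $f$, let $A_f(J)=f(J)_+-f(J)_-$. The equation $J'=[A_f(J),J]$ defines a global flow on the set of Jacobi operators. We call its time-one map $\mathcal T$ a Toda map. It is continuous and commutes with translations. Moreover, $\mathcal T(J)=UJU^{-1}$, where $U$ is the time-one unitary propagator of $U'=A_fU$. The generator is a band matrix with bounded entries, so $U$ and $U^{-1}$ are also bounded on $\ell^1$ and $\ell^\infty$.

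\item[(A3)] Suppose that all gaps of $T$ are open. Then the operators of period $q$ with discriminant $T$ form a torus of dimension $q-1$. The flows in (A2) commute and act transitively on this torus. Thus any two of these operators are related by a Toda map.
\end{itemize}

\end{document}
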